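\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\BA}{\mathbf{Bad}}
\newcommand{\wa}{\mathbf{a}}
\newcommand{\wb}{\mathbf{b}}
\newcommand{\wc}{\mathbf{c}}
\newcommand{\wh}{\mathbf{h}}
\renewcommand{\epsilon}{\varepsilon}

\title{\textbf{An inhomogeneous Jarn\'ik--Besicovitch theorem inside the badly approximable set}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A badly approximable matrix has no good homogeneous approximations, but it may approximate an irrational shift $\gamma$ very well. For $m\times n$ matrices with $n\ge2$ we determine how well, for every irrational $\gamma$. Below an explicit critical exponent, the badly approximable matrices that are $\tau$-approximable with shift $\gamma$ have the full Jarn\'ik--Besicovitch dimension. Above it there are none. For real numbers we prove the dimension formula for every irrational $\gamma$ when $\tau<2$, and for every Liouville $\gamma$ when $\tau<3$. The exponent $3$ is optimal.
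\end{abstract}

\section{Statement of the problem and main results}

Let $\|\cdot\|$ denote the distance to the nearest integer. A real number $x$ is \textit{badly approximable} when $|q|\,\|qx\|$ is bounded away from zero over the nonzero integers $q$, and \textit{badly approximable with shift $\gamma$} when the same holds for $|q|\,\|qx-\gamma\|$. The resulting sets $\BA$ and $\BA^\gamma$ are winning for Schmidt's game \cite{Sch,ET}, so they have full Hausdorff dimension. At the other extreme is the set $W^\gamma(\tau)$ of those $x$ for which $\|qx-\gamma\|<|q|^{-\tau}$ has infinitely many solutions. It has dimension $2/(1+\tau)$ for $\tau\ge1$.

In terms of the rotation of the circle by $x$, membership of $\BA$ says that the orbit of $0$ is very evenly spread. Membership of $W^\gamma(\tau)$ with $\tau>1$ says that this orbit passes abnormally close to $\gamma$. We ask how far the two properties are compatible.

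Hatefi and Simmons \cite{HaS} used their rapid game to show that $\BA^\gamma\setminus\BA$ has full dimension for $\gamma\notin\Z$. They proposed the study of the reverse difference and of higher dimensions. Hussain and Simmons \cite{HuS} strengthened their theorem to
\[
\dim_H\big(\BA^\gamma\cap W^0(\tau)\big)=\frac{2}{1+\tau}\qquad(\tau\ge1),
\]
and asked for analogues for $\BA\cap W^\gamma(\tau)$ and for systems of linear forms. Exchanging the two targets changes the problem. If $x$ is very close to $p/q$, its orbit stays near the multiples of $1/q$, and so it can avoid $\gamma$ for a long time. If $x$ is very close to $(p+\gamma)/q$, it inherits a long block of partial quotients from that number, and nothing obvious makes them bounded. We shall see that sometimes they cannot be.

We work with real $m\times n$ matrices. Put $w=n/m$, write $|\cdot|$ for the Euclidean norm, and let $\|\cdot\|$ now be the distance to $\Z^m$. For $\gamma\in\R^m$ define
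\begin{align*}
\BA^\gamma&=\Big\{A:\inf_{q\in\Z^n\setminus\{0\}}|q|^w\|Aq-\gamma\|>0\Big\},\qquad \BA=\BA^0,\\
W^\gamma(\tau)&=\big\{A:\|Aq-\gamma\|<|q|^{-\tau}\text{ for infinitely many }q\in\Z^n\big\}.
\end{align*}
The inhomogeneous Jarn\'ik--Besicovitch theorem of Levesley \cite{Lev} states that
\begin{equation}\label{JB}
\dim_H W^\gamma(\tau)=D(\tau):=m(n-1)+\frac{m+n}{1+\tau}\qquad(\tau\ge w).
\end{equation}
If $\gamma\in\Q^m$, clearing denominators shows that $\BA\subseteq\BA^\gamma$, so $\BA\cap W^\gamma(\tau)$ is empty for $\tau>w$. For $\gamma\notin\Q^m$ put
\[
\kappa_\gamma(X)=\min_{b\in\Z,\ 1\le b\le X}b^w\|b\gamma\|,\qquad
\lambda(\gamma)=\liminf_{X\to\infty}\frac{-\log\kappa_\gamma(X)}{\log X},
\]
and define the \textit{critical exponent}
\[
\tau^*(\gamma)=w+\frac{w(1+w)}{\lambda(\gamma)},
\]
with $\tau^*(\gamma)=\infty$ when $\lambda(\gamma)=0$.

\begin{theorem}\label{main}
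Let $m\ge1$, $n\ge2$ and $\gamma\in\R^m\setminus\Q^m$. Then
\[
\dim_H\big(\BA\cap W^\gamma(\tau)\big)=m(n-1)+\frac{m+n}{1+\tau}
\qquad\text{for }w\le\tau<\tau^*(\gamma),
\]
while $\BA\cap W^\gamma(\tau)=\emptyset$ for $\tau>\tau^*(\gamma)$.
\end{theorem}

Thus bad approximability costs no dimension until it becomes impossible. We always have $0\le\lambda(\gamma)\le1$, with $\lambda(\gamma)=0$ almost everywhere and $\lambda(\gamma)=1$ for some $\gamma$ (Lemma~\ref{range}). So the formula holds at all exponents for almost every shift. It holds for \textit{every} irrational shift when $\tau<w(2+w)$, and this bound is optimal.

For real numbers a different argument is needed. Let $\mu(\gamma)\in[2,\infty]$ be the irrationality exponent of $\gamma$, that is, the supremum of the $\mu$ such that $|\gamma-a/b|<b^{-\mu}$ for infinitely many rationals $a/b$.

\begin{theorem}\label{real}
Let $m=n=1$ and let $\gamma$ be irrational. Then
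\[
\dim_H\big(\BA\cap W^\gamma(\tau)\big)=\frac2{1+\tau}
\qquad\text{for }1\le\tau<\min\{\mu(\gamma),3\},
\]
and in particular for $1\le\tau<2$. The intersection is empty for $\tau>\tau^*(\gamma)$.
\end{theorem}

For Liouville's constant $\gamma=\sum_j10^{-j!}$ the two ranges meet: the dimension is $2/(1+\tau)$ for $1\le\tau<3$, and the set is empty for $\tau>3$. Letting $\tau\downarrow w$ in either theorem shows that the reverse difference $\BA\setminus\BA^\gamma$ has full dimension.

We know of no earlier determination of these dimensions for an irrational shift and any $\tau>w$. Inhomogeneous Khintchine theorems on subsets of $\BA$, with sparse denominators, appear in \cite{PVZZ}, but they hold equally for $\gamma=0$ and so cannot pass the exponent $1$. Badly approximable points on a single affine subspace are constructed in \cite{BPV,ABV} and, most generally, by Datta and Shao \cite{DS}. Our proof of Theorem~\ref{main} adapts the two-parameter induction of Beresnevich, Nesharim and Yang \cite{BNY}, which builds on \cite{Ber}. Here it must run, with uniform constants, on subspaces whose Diophantine quality deteriorates. The proof of Theorem~\ref{real} joins two continued fractions by expansion modulo an integer. That idea comes from work on Zaremba's conjecture, especially \cite{MMS}; see also \cite{BK,MS}.

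Section~\ref{sec2} explains the critical exponent and introduces the dynamical language. Section~\ref{sec3} gives the dimension criterion that takes the place of a game. The two theorems are proved in Sections~\ref{sec4} and~\ref{sec5}.

\begin{remark}
We expect Theorem~\ref{main} to hold for $n=1$ as well, but we do not prove this. For real numbers the range between $\min\{\mu(\gamma),3\}$ and $\tau^*(\gamma)$ is not covered. For $n=1<m$ we prove only the emptiness statement. We make no claim at $\tau=\tau^*(\gamma)$.
\end{remark}

We write $X\lesssim Y$ if $X\le CY$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. Unless otherwise indicated, $C$ depends only on $m$ and $n$. Balls are closed, and
\[
d=m+n,\qquad N=mn,\qquad k=m(n-1).
\]

\section{Arithmetic and dynamical interpretation}\label{sec2}

\subsection{The critical exponent}

In this subsection $\gamma\notin\Q^m$. The first two statements hold for all $m,n\ge1$.

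\begin{lemma}\label{range}
We have $0\le\lambda(\gamma)\le1$. Moreover $\lambda(\gamma)=0$ for almost every $\gamma$, and $\lambda(\gamma)=1$ for $\gamma=(\sum_j10^{-j!},0,\dots,0)$.
\end{lemma}

\begin{proof}
Since $\kappa_\gamma$ is bounded above, $\lambda(\gamma)\ge0$. Let $b<b'$ be consecutive integers at which $\|b\gamma\|$ reaches a new strict minimum, and let $a,a'$ be integer vectors nearest to $b\gamma,b'\gamma$. Then $a/b\ne a'/b'$, so
\[
1\le|b'a-ba'|\le2b'\|b\gamma\|.
\]
Hence $\kappa_\gamma(b'-1)\ge1/(2b')$, which gives $\lambda(\gamma)\le1$.

By the Borel--Cantelli lemma, almost every $\gamma$ satisfies $\|b\gamma\|\gtrsim_{\gamma,\epsilon}b^{-1/m-\epsilon}$ for every $\epsilon>0$. As $w\ge1/m$, this gives $\lambda(\gamma)=0$. In the last example, if $j$ is large and $10^{j!}\le X<10^{(j+1)!}$, then the choice $b=10^{j!}$ gives $\kappa_\gamma(X)\le2X^{-1+(1+w)/(j+1)}$.
\end{proof}

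\begin{prop}\label{empty}
If $\tau>\tau^*(\gamma)$, then $\BA\cap W^\gamma(\tau)=\emptyset$.
\end{prop}

\begin{proof}
Let $\tau>w$, and suppose that $A\in W^\gamma(\tau)$ satisfies $\|Ay\|\ge c|y|^{-w}$ for some $c>0$ and all nonzero $y\in\Z^n$. If $\|Aq-\gamma\|<|q|^{-\tau}$, then taking $y=bq$ gives
\[
\|b\gamma\|\ge c(b|q|)^{-w}-b|q|^{-\tau}.
\]
Therefore $\kappa_\gamma(X)\ge\frac c2|q|^{-w}$ for $X=(\frac c2|q|^{\tau-w})^{1/(1+w)}$. There are infinitely many such $q$, so $\lambda(\gamma)\le w(1+w)/(\tau-w)$. This says that $\tau\le\tau^*(\gamma)$.
\end{proof}

This obstruction uses only the multiples of $q$. Below the critical exponent, a small change of the shift removes it with a power to spare.

\begin{lemma}\label{perturb}
Let $n\ge2$ and $\tau_1<\tau^*(\gamma)$. There is $\theta>0$ such that, for some arbitrarily large values of $Q$, there exists $\xi\in\R^m$ with
\begin{equation}\label{xi}
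|\xi-\gamma|\le Q^{-\tau_1},\qquad
(bQ)^w\|b\xi\|\ge Q^{w\theta}\quad\text{for all integers }b\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\lambda'>\lambda(\gamma)$ and $\theta\in(0,1)$ such that
\[
\tau_2:=(1-\theta)\big(w+w(1+w)/\lambda'\big)>\tau_1.
\]
There are arbitrarily large $X$ with $\kappa_\gamma(X)\ge\kappa:=X^{-\lambda'}$. Put $\rho=\frac12\kappa X^{-1-w}$. Every $\xi\in B(\gamma,\rho)$ satisfies $\|b\xi\|\ge\frac12\kappa b^{-w}$ for $1\le b\le X$.

Let $0<c\le\frac12$. For $b>X$ and $a\in\Z^m$, remove from $B(\gamma,\rho)$ the points with $|b\xi-a|<c\kappa b^{-w}$. If $2^iX<b\le2^{i+1}X$ and something is removed, then
\[
|b\gamma-a|\le2^{i+1}\kappa X^{-w}.
\]
As $b$ ranges over an interval of length $X$, the vectors $b\gamma-a$ are $\kappa X^{-w}$-separated. So there are $\lesssim2^{i(1+m)}$ such pairs $(a,b)$. Each removes a ball of radius at most $2c\rho\,2^{-i(1+w)}$. The proportion of $B(\gamma,\rho)$ removed is thus
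\[
\lesssim c^m\sum_{i\ge0}2^{i(1+m)-im(1+w)}=c^m\sum_{i\ge0}2^{i(1-n)}.
\]
For small $c=c(m,n)$ some $\xi$ remains, and it satisfies $\|b\xi\|\ge c\kappa b^{-w}$ for all $b\ge1$. Define $Q$ by $Q^{-w(1-\theta)}=c\kappa$. Then $\rho\asymp_{\lambda'}Q^{-\tau_2}$, and \eqref{xi} holds once $X$ is large.
\end{proof}

\subsection{The space of unimodular lattices}

Let $\Delta(\Lambda)$ be the length of a shortest nonzero vector of a lattice $\Lambda\subset\R^d$. Put
\[
u_A=\begin{pmatrix}I_m&A\\0&I_n\end{pmatrix},\qquad
g_t=\begin{pmatrix}2^{nt/d}I_m&0\\0&2^{-mt/d}I_n\end{pmatrix},\qquad
\Lambda_A=u_A\Z^d.
\]
Then $g_tu_Y=u_{2^tY}g_t$, so time $t$ corresponds to the scale $2^{-t}$. Applying $u_Y$ changes $\Delta$ by a factor of at most $1+|Y|$, and applying $g_t$ changes it by a factor of at most $2^{|t|}$.

\begin{theorem}[Dani \cite{Dani}]\label{dani}
A matrix $A$ lies in $\BA$ if and only if $\Delta(g_t\Lambda_A)$ is bounded away from zero over the integers $t\ge0$.
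\end{theorem}

By a \textit{$j$-vector of $\Lambda$} we mean a wedge product of $j$ linearly independent vectors of $\Lambda$, where $1\le j<d$. If $\Lambda$ is unimodular, then Minkowski's convex body theorem gives
\begin{equation}\label{mink}
|v|\gtrsim\Delta(\Lambda)^d\quad\text{for every $j$-vector $v$ of $\Lambda$}.
\end{equation}
We need the following case of quantitative nondivergence \cite[Proposition 3.2 and Theorem 5.2]{KM}.

\begin{theorem}[Kleinbock--Margulis]\label{km}
There is $\alpha=\alpha(m,n)\in(0,\frac12]$ with the following property. Let $J$ be a cube in a Euclidean space $V$ of dimension at most $N$, let $h:V\to\SL_d(\R)$ have affine entries, and let $\Lambda$ be unimodular. Suppose that $\sup_{Y\in J}|h(Y)v|\ge1$ for every $j$ and every $j$-vector $v$ of $\Lambda$. Then for all $\delta>0$,
\[
\operatorname{vol}\{Y\in J:\Delta(h(Y)\Lambda)<\delta\}\lesssim\delta^\alpha\operatorname{vol}(J).
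\]
\end{theorem}

\section{A criterion for Hausdorff dimension}\label{sec3}

The following form of the usual Cantor set construction reduces both theorems to a statement about one stage.

\begin{prop}\label{criterion}
Let $s,\sigma>0$, let $\mathcal B$ be a nonempty family of balls in $\R^N$, and let $E_1,E_2,\ldots\subseteq\R^N$. Suppose that for every $B(x,r)\in\mathcal B$ and $j\ge1$ there is $r'\in(0,2^{-j}r]$ such that
\[
F=\{y\in B(x,r/2):B(y,r')\in\mathcal B,\ B(y,r')\subseteq E_j\}
\]
has no cover by balls of radii $r_i\ge r'$ with $\sum_ir_i^s<\sigma r^s$. Then the points of $\bigcap_jE_j$ that lie in arbitrarily small balls of $\mathcal B$ form a set of Hausdorff dimension at least $s$.
\end{prop}

\begin{proof}
Constants in this proof may depend on $N,s,\sigma$. Fix $B=B(x,r)$ and $j$, and let $F'$ be a maximal $3r'$-separated subset of $F$. A cover of $F'$ by balls of radii at least $r'$ becomes a cover of $F$ when the radii are multiplied by $4$.

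Consider the measures on $F'$ that give mass at most $\ell^s$ to every dyadic cube of side $\ell\ge r'$, and choose one of largest total mass. Each point of $F'$ lies in a cube for which equality holds. The maximal such cubes are disjoint and cover $F'$, so the total mass is $\gtrsim r^s$. After normalising, we have a probability measure on $F'$ that gives mass at most $C(\rho/r)^s$ to every ball of radius $\rho\ge r'$.

Call the balls $B(y,r')$ with $y\in F'$ the children of $B$. They lie in $B$, and their mutual distances are at least $r'$. Start from a ball of $\mathcal B$ of radius $r_0$ and iterate, using $E_j$ for generation $j$ and dividing mass by the measures just found. This gives a probability measure $\nu$ on a compact subset $K$ of the set in the statement. A ball of generation $j$ and radius $r$ satisfies $r\le2^{-j(j+1)/2}r_0$ and has mass at most $C^j(r/r_0)^s$.

Let $U\subseteq K$ have diameter $\rho>0$, and let $j$ be the last generation in which one ball contains $U$. Then $U$ meets two children of that ball, so $\rho$ is at least their radius. Hence $\nu(U)\le C^{j+1}(2\rho/r_0)^s$. Since $\rho\le2^{1-j(j+1)/2}r_0$, we get $\nu(U)\lesssim_{\epsilon,r_0}\rho^{s-\epsilon}$ for every $\epsilon>0$. The mass distribution principle finishes the proof.
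\end{proof}

In both applications we take
\[
E_j=\{A:\|Aq-\gamma\|<|q|^{-\tau}\text{ for some }q\in\Z^n\text{ with }|q|\ge j\},
\]
so that $\bigcap_jE_j=W^\gamma(\tau)$. By \eqref{JB} and Proposition~\ref{empty}, only the lower bounds for the dimension remain to be proved.

\section{Proof of Theorem \ref{main}}\label{sec4}

\subsection{The intuitive idea}

To approximate $\gamma$ with a given $q$, we confine $A$ to the affine subspaces $Aq\in\xi+\Z^m$, with $\xi$ from Lemma~\ref{perturb}. As $n\ge2$, we can still move inside them. These moves push the lattice away from the cusp in every direction except one, that of $(0,q)$, which they fix.

Lattice vectors close to this direction must therefore be avoided in advance. We do so by also controlling the lattices obtained by contracting this direction by an extra factor $2^{-l}$. When $l$ is small compared with the elapsed time, the required estimate follows from conditions imposed earlier. For larger $l$ we estimate directly, and \eqref{xi} deals with the multiples of $q$. Finally, we treat the balls of a supposed cover as additional obstacles, and show that some point avoids them too.

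\subsection{Preliminaries}

For a unit vector $f\in\R^n$ let $V_f=\{Y\in\R^{m\times n}:Yf=0\}$, a space of dimension $k$. Let $z_l\in\SL_d(\R)$ act as $2^{-l}$ on the vector $e=(0,f)$ and as $2^{l/(d-1)}$ on $H=e^\perp$. It commutes with $g_t$, and with $u_Y$ for $Y\in V_f$. On any exterior power, $z_l$ changes lengths by a factor of at most $2^{|l|}$.

\begin{lemma}\label{expand}
For $1\le j<d$ there is $\beta_j\in[0,1]$ such that for all $f$, all $t\ge0$ and all $v\in\bigwedge^j\R^d$,
\begin{align}
\sup_{|Y|\le1/2}|g_tu_Yv|&\gtrsim2^{t/d}|v|,\label{exp1}\\
\sup_{Y\in V_f,\ |Y|\le1/2}|z_{-\beta_jt}\,g_tu_Yv|&\gtrsim2^{t/d^2}|v|.\label{exp2}
\end{align}
\end{lemma}

\begin{proof}
We first prove \eqref{exp1}, for all $m,n\ge1$. The vectors fixed by every $u_Y$ are spanned by the standard basis wedges whose index set contains, or is contained in, $\{1,\dots,m\}$. On this space $g_t$ is the scalar $2^{t\min(jn,(d-j)m)/d}\ge2^{t/d}$. Let $P$ be the orthogonal projection onto it, which commutes with $g_t$.

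If $Pu_Yv=0$ for all $|Y|\le\frac12$, then this polynomial identity holds for all $Y$. But for $v\ne0$ the span of the vectors $u_Yv$ contains a nonzero fixed vector, because the group is unipotent. So $v\mapsto\sup_{|Y|\le1/2}|Pu_Yv|$ is a norm, and \eqref{exp1} follows.

For \eqref{exp2} we may rotate $\R^n$ so that $f$ is the last basis vector. The flow $\tilde g_t=z_{-mt/d}\,g_t$ fixes $e$, and on $H$ it is the flow $g_t$ for $m\times(n-1)$ matrices. All the maps involved preserve the orthogonal decomposition
\[
\textstyle\bigwedge^j\R^d=\bigwedge^jH\oplus\big(\bigwedge^{j-1}H\wedge e\big),
\]
so we may treat the summands separately. By \eqref{exp1} in dimension $d-1$, the supremum over $Y$ of $|\tilde g_tu_Yv|$ is $\gtrsim2^{t/(d-1)}|v|$ for $v\in\bigwedge^iH$ with $0<i<d-1$. For $i=0$ and $i=d-1$ the action is trivial.

If $j=1$, take $\beta_1=\frac md+\frac1{2d}$, so that $z_{-\beta_1t}g_t=z_{-t/(2d)}\tilde g_t$. The factor $z_{-t/(2d)}$ multiplies $e$ by $2^{t/(2d)}$ and $H$ by at least $2^{-t/(2d)}$. If $j\ge2$, take $\beta_j=\frac md-\frac1{2d}$. The factor is now $z_{t/(2d)}$. It multiplies the first summand by at least $2^{t/d^2}$ and the second by at least $2^{-t/(2d)}$, and $0<j-1<d-1$. In every case the total gain is $\gtrsim2^{t/d^2}$.
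\end{proof}

\subsection{The construction}

Fix $\tau\in[w,\tau^*(\gamma))$ and $s\in(k,D(\tau))$. Choose $\tau_1\in(\tau,\tau^*(\gamma))$ and $s_1$ with $s<s_1<D(\tau_1)$, and let $\theta$ be given by Lemma~\ref{perturb}. Put
\[
\epsilon=\frac1{4d^3},\qquad
\eta=\min\Big\{\frac1{4d^2},\frac\theta{2+\tau_1}\Big\},\qquad
\zeta=\min\Big\{s_1-s,\frac{\alpha\epsilon\eta}6\Big\}.
\]
Let $L$ be an integer, large in terms of these data, and set
\[
c=2^{-2L},\qquad c'=\frac{2^{-L/\eta}c}{(1+N)^2}.
\]
Let $\mathcal B$ consist of the balls $B(A,N2^{-t})$, with $t\ge0$ an integer, such that
\begin{itemize}
\item $\Delta(g_t\Lambda_A)\ge c$;
\item $\Delta(g_i\Lambda_{A'})\ge c'$ for all $A'$ in the ball and all integers $0\le i\le t$.
\end{itemize}
All balls with $t=0$ qualify, since $\Delta(\Lambda_A)=1$. By Theorem~\ref{dani}, a point lying in arbitrarily small balls of $\mathcal B$ is badly approximable. It therefore suffices to verify the hypothesis of Proposition~\ref{criterion}.

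Fix $B(A_0,r)\in\mathcal B$, where $r=N2^{-t_0}$, and fix one of the sets $E_j$. Take $Q$ and $\xi$ as in \eqref{xi}, with $Q$ large in terms of everything chosen so far. Put
\[
T=\lceil(1+\tau_1)\log_2Q\rceil,\qquad r'=2^{-T}r,
\]
and let $F$ be the corresponding set in Proposition~\ref{criterion}.

There are $\asymp Q^n$ primitive vectors $q\in\Z^n$ with $Q\le|q|\le2Q$. For each of them put $f=q/|q|$, and define $z_l$ using this $f$. Let $I_q\subseteq B(A_0,r/2)$ be a cube with centre $A_0$ and side $2^{-t_0}$ whose edge directions are an orthonormal basis of $V_f$ together with $e_1f^\top,\dots,e_mf^\top$, where the $e_i$ are the standard basis vectors of $\R^m$. The set
\[
R_q=\{A\in I_q:Aq\in\xi+\Z^m\}
\]
is a union of $\asymp(Q2^{-t_0})^m$ parallel $k$-dimensional cubes, which we call \textit{slices}. Let $\nu_q$ be normalised $k$-dimensional volume on $R_q$. Let $\nu$ be the average of the $\nu_q$, regarded as a measure on the disjoint union of the $R_q$.

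For $0\le t\le T$, divide each slice dyadically into \textit{cells of level $t$}, of side $2^{-t_0-t}$. Call a pair of integers $(t,l)$ \textit{admissible} if $t\le T$ and $L\le l\le\eta t$. For such a pair, a cell of level $t$ is \textit{$l$-dangerous} if it contains a point $A$ with
\[
\Delta(z_lg_{t_0+t}\Lambda_A)<2^{-\epsilon l}.
\]
Since $z_l$ commutes with $u_Y$ for $Y\in V_f$, every point of such a cell satisfies
\begin{equation}\label{danger}
\Delta(z_lg_{t_0+t}\Lambda_A)<\delta_l:=(1+N)2^{-\epsilon l}.
\end{equation}
A cell is \textit{safe} if neither it nor any of its ancestors is $l$-dangerous for any $l$.

\begin{lemma}\label{safe}
If $A$ lies in a safe cell of level $t$, then $\Delta(g_{t_0+i}\Lambda_A)\ge(1+N)c'$ for all integers $0\le i\le t$. If $t=T$, then $A\in F$.
\end{lemma}

\begin{proof}
We have $\Delta(g_{t_0}\Lambda_A)\ge c/(1+N)$, which gives the bound for $i<L/\eta$. For $i\ge L/\eta$ the pair $(i,L)$ is admissible, so $\Delta(g_{t_0+i}\Lambda_A)\ge2^{-L}2^{-\epsilon L}\ge c$.

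Now let $t=T$. As $T\ge L/\eta$, we have $\Delta(g_{t_0+T}\Lambda_A)\ge c$. Let $A'\in B(A,r')$. The bound $\Delta(g_i\Lambda_{A'})\ge c'$ holds for $i\le t_0$ because $A'\in B(A_0,r)$. It holds for $t_0<i\le t_0+T$ by the first part, because $2^i|A'-A|\le N$. Thus $B(A,r')\in\mathcal B$. Finally,
\[
\|A'q-\gamma\|\le|\xi-\gamma|+2Qr'\lesssim Q^{-\tau_1},
\]
so $B(A,r')\subseteq E_j$ when $Q$ is large.
\end{proof}

\subsubsection*{The local estimate}

\begin{lemma}\label{local}
Let $(t,l)$ be admissible with $l\le\eta t/3$, and let $J$ be a safe cell of level $t-l$. The $l$-dangerous cells of level $t$ occupy a proportion $\lesssim2^{-\alpha\epsilon l}$ of $J$.
\end{lemma}

\begin{proof}
Let $A_J$ be the centre of $J$ and put $\Lambda=g_{t_0+t-l}\Lambda_{A_J}$. Write $A\in J$ as $A_J+2^{-(t_0+t-l)}Y$, where $Y$ ranges over a unit cube in $V_f$ centred at $0$. Then
\[
z_lg_{t_0+t}\Lambda_A=z_lg_lu_Y\Lambda.
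\]
Let $v$ be an $i$-vector of $\Lambda$ and put $l'=\lceil(1+\beta_i)l\rceil$. We have $L\le l'\le2l\le\eta(t-l)$, so $(t-l,l')$ is admissible. As $J$ is safe, \eqref{mink} gives $|z_{l'}v|\gtrsim2^{-2\epsilon dl}$. By \eqref{exp2},
\[
\sup_Y|z_lg_lu_Yv|=\sup_Y|z_{l-l'}g_lu_Y(z_{l'}v)|\gtrsim2^{l/d^2-2\epsilon dl}=2^{l/(2d^2)}.
\]
The supremum is thus at least $1$ when $L$ is large. Now apply Theorem~\ref{km} and \eqref{danger}.
\end{proof}

\subsubsection*{The global estimate}

\begin{lemma}\label{global}
Let $(t,l)$ be admissible with $l>\eta t/3$. For every $q$, the $l$-dangerous cells of level $t$ have total $\nu_q$-measure $\lesssim2^{-\alpha\epsilon l}$.
\end{lemma}

\begin{proof}
\textit{Case 1: $t\le\frac13\log_2Q$.} We compare $\nu_q$ with Lebesgue measure. Thicken each slice by adding all matrices $xf^\top$, where the coordinates of $x\in\R^m$ are at most $1/(2|q|)$ in absolute value. The thickened slices have disjoint interiors, lie in the doubled cube $2I_q$, and have total volume $\asymp\operatorname{vol}(I_q)$. Conjugation by $z_lg_{t_0+t}$ turns $u_{xf^\top}$ into $u_{x'f^\top}$, where
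\[
|x'|=2^{t_0+t+dl/(d-1)}|x|\le2^{t_0+2t}|x|\lesssim2^{t_0}Q^{-1/3}.
\]
So $|x'|\le1$ for large $Q$. It is therefore enough to bound the proportion of $A\in2I_q$ with $\Delta(z_lg_{t_0+t}\Lambda_A)<2\delta_l$.

Write $A=A_0+2^{-t_0}Y$ and $\Lambda=g_{t_0}\Lambda_{A_0}$. The lattice in question is $z_lg_tu_Y\Lambda$, and $\Delta(\Lambda)\ge c$. We have $t\ge4d^2l$ and $l\ge L$. By \eqref{mink} and \eqref{exp1}, every $i$-vector $v$ of $\Lambda$ satisfies
\[
\sup_Y|z_lg_tu_Yv|\gtrsim2^{-l+t/d}c^d\ge2^{-l+4dl-2dl}\ge2^l.
\]
For large $L$, Theorem~\ref{km} gives the required bound.

\textit{Case 2: $t>\frac13\log_2Q$.} Put $i=t_0+t$. For $y\in\Z^n$ let $y_\parallel$ and $y_\perp$ be its components parallel and orthogonal to $q$. The vector $z_lg_iu_A(p,y)$ has components
\[
v_1=2^{ni/d+l/(d-1)}(p+Ay),\qquad
v_2=2^{-mi/d}\big(2^{-l}y_\parallel+2^{l/(d-1)}y_\perp\big).
\]
We estimate the measure of the $A\in R_q$ for which some nonzero such vector is shorter than $\delta_l$. We may assume $\delta_l\le1$, which excludes $y=0$. If $y$ is a nonzero vector parallel to $q$, then $y=bq$ with $b\in\Z$, because $q$ is primitive. Since $l\le\eta T\le\theta\log_2Q$, condition \eqref{xi} gives
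\[
|v_1|\,|v_2|^w\ge2^{-wl}(|b|Q)^w\|b\xi\|\ge1.
\]
These $y$ are therefore excluded as well.

Let $y$ and $q$ be linearly independent. The map $A\mapsto(Ay,Aq)$ is then a surjective homomorphism from $(\R/\Z)^{m\times n}$ to $(\R/\Z)^{2m}$. So $Ay$ is uniformly distributed modulo $\Z^m$ under the Haar probability measure on the coset $\{Aq\equiv\xi\}$. The probability that $|v_1|<\delta_l$ for some $p$ is
\[
\lesssim\delta_l^m\,2^{-mni/d-ml/(d-1)}.
\]
The inequality $|v_2|\le1$ confines $y$ to an ellipsoid whose semiaxes are all at least $1$. It contains $\lesssim2^{mni/d+ml/(d-1)}$ integer points, this being the order of its volume. Summing over $y$ gives probability $\lesssim\delta_l^m$.

The coset has $k$-dimensional volume $|q|^m$. The set $R_q$ has volume $\asymp Q^m2^{-Nt_0}$ and projects into the coset with bounded multiplicity. The $\nu_q$-measure in question is therefore $\lesssim2^{Nt_0}\delta_l^m$. In the present case $\delta_l\lesssim Q^{-\epsilon\eta/9}$, so for large $Q$ we have $2^{Nt_0}\delta_l^m\le\delta_l^{1/2}\lesssim2^{-\alpha\epsilon l}$.
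\end{proof}

\subsubsection*{The counting estimate}

\begin{lemma}\label{count}
Let $1\le t\le T$ and let $U$ be a ball of radius at most $2^{1-t}r$. The safe cells of level $t$ that meet $U$ have total $\nu$-measure $\lesssim_{c'}2^{-s_1t}$.
\end{lemma}

\begin{proof}
Suppose there is such a cell, choose a point $A_1$ in it, and put $i=t_0+t$. If a slice $\{p+Aq=\xi\}$ meets $U$, then $|p+A_1q-\xi|\lesssim Q2^{-i}$. So the lattice point $g_iu_{A_1}(p,q)$ lies within $O(Q2^{-mi/d})$ of $g_i(\xi,0)$. By Lemma~\ref{safe}, the lattice $g_i\Lambda_{A_1}$ is $c'$-separated. The number of such slices, over all $q$, is thus $\lesssim_{c'}1+Q^d2^{-mi}$.

Each slice has $O(1)$ cells of level $t$ meeting $U$, and each cell has $\nu$-measure $\asymp Q^{-d}2^{mt_0-kt}$. The total is
\[
\lesssim_{c'}2^{-kt}\big(2^{mt_0}Q^{-d}+2^{-mt}\big).
\]
Now $0<s_1-k<d/(1+\tau_1)\le m$. For large $Q$ we have $2^{mt_0}Q^{-d}\le2^{-(s_1-k)T}$, so both terms in the bracket are at most $2^{-(s_1-k)t}$.
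\end{proof}

\subsection{Completing the proof}

Let $0<\sigma\le1$, and consider balls $U_i$ of radii $r_i\ge r'$ with $\sum_ir_i^s<\sigma r^s$. Give $U_i$ the level $t\in\{1,\dots,T\}$ determined by $2^{-t}r\le r_i<2^{1-t}r$. There are at most $\sigma2^{st}$ balls of level $t$.

Say that a cell \textit{survives} if it is safe and neither it nor any of its ancestors meets a ball $U_i$ of its own level. Let $Z_t$ be the total $\nu$-measure of the surviving cells of level $t$, so that $Z_0=1$. A child of a surviving cell is lost only if it is dangerous, or is safe and meets a ball of its level. Lemmas~\ref{local}, \ref{global} and~\ref{count} therefore give
\begin{equation}\label{recursion}
Z_{t-1}-Z_t\le C\sum_{L\le l\le\eta t/3}2^{-\alpha\epsilon l}Z_{t-l}
+C\sum_{\substack{l\ge L\\ l>\eta t/3}}2^{-\alpha\epsilon l}+C'\sigma2^{-(s_1-s)t},
\end{equation}
where $C=C(m,n)$ and $C'=C'(m,n,c')$. Choose first $L$, and then $\sigma$, so that
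\[
C\sum_{l\ge L}2^{-\alpha\epsilon l/2}+C'\sigma\le1-2^{-\zeta}.
\]
These choices do not depend on the ball $B(A_0,r)$, on $j$ or on $Q$.

We claim that $Z_t\ge2^{-\zeta}Z_{t-1}$ for $1\le t\le T$. If this holds at all earlier levels, then $Z_{t-l}\le2^{\zeta l}Z_{t-1}$ and $1\le2^{\zeta t}Z_{t-1}$. In the first sum of \eqref{recursion} we have $\zeta l\le\alpha\epsilon l/2$. In the second we have $\zeta t\le3\zeta l/\eta\le\alpha\epsilon l/2$. In the last term we have $\zeta\le s_1-s$. The right side of \eqref{recursion} is thus at most $(1-2^{-\zeta})Z_{t-1}$, which proves the claim.

Hence some cell of level $T$ survives. By Lemma~\ref{safe} it is contained in $F$, and it meets no $U_i$. So the $U_i$ do not cover $F$. Proposition~\ref{criterion} gives $\dim_H(\BA\cap W^\gamma(\tau))\ge s$, and Theorem~\ref{main} follows on letting $s\uparrow D(\tau)$. \qed

\section{Proof of Theorem \ref{real}}\label{sec5}

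\subsection{The intuitive idea}

When $m=n=1$ the slices are points, and there is no room to move. Instead, we replace $\gamma$ by a good approximation $a/b$. The numbers $(p+a/b)/q$ are the fractions with numerator $a$ and denominator $0$ modulo $b$. We look for such a fraction whose continued fraction consists of two long blocks joined by a short one. Each long block can realise nearly $b^2$ vectors modulo $b$, and expansion supplies a short block that matches many of them.

\subsection{Preliminaries}

For a word $\wa=(a_1,\dots,a_\ell)$ of even length in the positive integers, put
\[
G_\wa=\begin{pmatrix}0&1\\1&a_1\end{pmatrix}\cdots\begin{pmatrix}0&1\\1&a_\ell\end{pmatrix}
=\begin{pmatrix}p'(\wa)&p(\wa)\\q'(\wa)&q(\wa)\end{pmatrix}\in\SL_2(\Z).
\]
Then $p(\wa)/q(\wa)=[0;a_1,\dots,a_\ell]$ and $q'(\wa)/q(\wa)=[0;a_\ell,\dots,a_1]$. Since the length is even, either fraction determines $\wa$. The numbers whose expansion begins with $\wa$ form an interval $I(\wa)$ with endpoint $p(\wa)/q(\wa)$ and length between $\frac12q(\wa)^{-2}$ and $q(\wa)^{-2}$. For concatenations we have $q(\wa)q(\wb)\le q(\wa\wb)\le2q(\wa)q(\wb)$.

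Let $K_M\subset\BA$ be the compact set of irrationals in $(0,1)$ with all partial quotients at most $M$, where $M\ge2$. Its dimension $\delta=\delta(M)$ tends to $1$ as $M\to\infty$ \cite{Jar}. As the limit set of a finite conformal iterated function system, it carries a probability measure $\nu$ with
\begin{equation}\label{ahlfors}
\nu(B(x,\rho))\asymp_M\rho^\delta\qquad(x\in K_M,\ 0<\rho\le1);
\end{equation}
see \cite{MU}.

We use Selberg's theorem \cite{Sel} in the following form \cite[Chapter 4]{Lub}. For every finite generating set $\Sigma$ of $\SL_2(\Z)$ there is $c_\Sigma>0$ such that $\max_{g\in\Sigma}|g\varphi-\varphi|\ge c_\Sigma|\varphi|$, for every $b$ and every vector $\varphi$ in a unitary representation of $\SL_2(\Z/b\Z)$ without nonzero invariant vectors. Let
\[
\Omega_b=\{(y_1,y_2)\in(\Z/b\Z)^2:\gcd(y_1,y_2,b)=1\},
\]
a set on which $\SL_2(\Z)$ acts transitively.

\begin{lemma}\label{mix}
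There is an absolute constant $\vartheta>0$ such that, for all $b,\ell\ge1$ and $X,Y\subseteq\Omega_b$, some word $\wh\in\{1,2\}^{2\ell}$ satisfies
\[
\#(G_\wh X\cap Y)\ge\frac{\#X\,\#Y}{b^2}-e^{-\vartheta\ell}\sqrt{\#X\,\#Y}.
\]
\end{lemma}

\begin{proof}
Put $S=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ and $R=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, so that $G_{(i,j)}=S^iR^j$. The matrices
\[
G_{(1,1)}^{-1}G_{(1,2)}=R,\qquad G_{(1,1)}^{-1}G_{(2,1)}=R^{-1}SR
\]
generate $\SL_2(\Z)$. So if $\varphi\in\ell^2(\Omega_b)$ is a unit vector of mean zero, then two of the four unit vectors $G_{(i,j)}\varphi$, $i,j\in\{1,2\}$, are at least an absolute distance apart. The average $P$ of these four operators thus has norm at most $e^{-\vartheta}$ on functions of mean zero, for an absolute $\vartheta>0$. The mean of $\#(G_\wh X\cap Y)$ over all $\wh$ is $\langle P^\ell1_X,1_Y\rangle$. Splitting off the constant part of $1_X$ and using $\#\Omega_b\le b^2$ gives the bound.
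\end{proof}

\subsection{The construction}

Fix $1\le\tau<\min\{\mu(\gamma),3\}$ and $0<s<2/(1+\tau)$. Choose $\tau_1$ and $\epsilon>0$ with
\[
\tau+3\epsilon(1+\tau)<\tau_1<\min\{\mu(\gamma),3\},\qquad s(1+\tau_1)<2.
\]
Then choose $M$ so large that
\begin{equation}\label{chooseM}
\delta>s,\qquad4\delta-2>s(1+\tau_1),\qquad2-2\delta<\vartheta\epsilon.
\end{equation}
From now on constants may depend on $M$. We apply Proposition~\ref{criterion} to the family $\mathcal B$ of balls of radius at most $1$ centred in $K_M$. A point lying in arbitrarily small balls of $\mathcal B$ belongs to $K_M$.

Fix $B(x,r)\in\mathcal B$ and $j$. Take a reduced fraction $a/b$ with $|\gamma-a/b|\le b^{-\tau_1}$ and $b$ large in terms of all these data, and put $r'=b^{-1-\tau_1}$. Suppose that the corresponding set $F$ is covered by balls $U_i$ of radii $r_i\ge r'$ with $\sum_ir_i^s<\sigma r^s$. We derive a contradiction for a small $\sigma\le1$ depending only on $M$.

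\subsubsection*{Choosing the first block}

Let $\mathcal W$ be the set of words $\wa$ of even length in $\{1,\dots,M\}$ that satisfy $q(\wa)\ge b/(M+1)^2$ and have no shorter prefix of even length with this property. Then $q(\wa)<b$ for $\wa\in\mathcal W$. The intervals $I(\wa)$ have disjoint interiors, have length $\asymp b^{-2}$ and cover $K_M$. By \eqref{ahlfors}, each has measure $\lesssim b^{-2\delta}$, so $\#\mathcal W\gtrsim b^{2\delta}$.

The intervals that meet some $U_i$ with $r_i\ge b^{-2}$ have total $\nu$-measure
\[
\lesssim\sum_ir_i^\delta\le r^\delta\sum_i(r_i/r)^s<\sigma r^\delta,
\]
whereas $\nu(B(x,r/4))\gtrsim r^\delta$. Let $\mathcal W'$ consist of the $\wa\in\mathcal W$ for which $I(\wa)$ lies in $B(x,r/2)$ and meets no $U_i$ with $r_i\ge b^{-2}$. For small $\sigma$ and large $b$, it follows that $\#\mathcal W'\gtrsim r^\delta b^{2\delta}$.

\subsubsection*{Completing the word}

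Consider the following subsets of $\Omega_b$:
\[
X=\Big\{G_\wb\binom01:\wb\in\mathcal W\Big\},\qquad
Y=\Big\{G_\wa^{-1}\binom a0:\wa\in\mathcal W'\Big\}.
\]
Their elements are the residues of $(p(\wb),q(\wb))$ and of $a\,(q(\wa),-q'(\wa))$. The entries of $G_\wa$ and $G_\wb$ lie in $[0,b)$, and $a$ is invertible modulo $b$. So distinct words give distinct elements, and $\#X,\#Y\gtrsim_rb^{2\delta}$.

Apply Lemma~\ref{mix} with $\ell=\lceil\epsilon\log b\rceil$. By the last inequality in \eqref{chooseM}, the main term dominates for large $b$. We obtain a word $\wh$ with $q(\wh)\le9^\ell\lesssim b^{3\epsilon}$ and
\[
\#(G_\wh X\cap Y)\gtrsim_rb^{4\delta-2}.
\]
Thus $\gtrsim_rb^{4\delta-2}$ different words $\wa\in\mathcal W'$ extend to a word $\wc=\wa\wh\wb$, with $\wb\in\mathcal W$, such that
\[
p(\wc)=pb+a,\qquad q(\wc)=qb
\]
for some integers $p,q$. Since $q(\wc)\asymp b^2q(\wh)$, we have $b\lesssim q\lesssim b^{1+3\epsilon}$.

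For each such word choose $y\in I(\wc)\cap K_M$. Every $y'\in B(y,r')$ satisfies
\[
|qy'-p-\gamma|\le qr'+\frac q{(qb)^2}+\Big|\gamma-\frac ab\Big|
\lesssim b^{3\epsilon-\tau_1}+b^{-3}+b^{-\tau_1}\lesssim b^{3\epsilon-\tau_1}.
\]
By the choice of $\epsilon$, the left side is less than $q^{-\tau}$ when $b$ is large, and then also $q\ge j$. Hence $y\in F$.

\subsubsection*{Conclusion}

We have found $\gtrsim_rb^{4\delta-2}$ intervals $I(\wa)$ with $\wa\in\mathcal W'$ that contain a point of $F$. By the definition of $\mathcal W'$, these points are covered by balls $U_i$ of radius less than $b^{-2}$. Each such ball meets $O(1)$ of the intervals. Therefore
\[
\sum_ir_i^s\gtrsim_rb^{4\delta-2}(r')^s=b^{4\delta-2-s(1+\tau_1)}.
\]
By \eqref{chooseM} this contradicts $\sum_ir_i^s<\sigma r^s$ when $b$ is large. Proposition~\ref{criterion} now gives $\dim_H(K_M\cap W^\gamma(\tau))\ge s$, and Theorem~\ref{real} follows on letting $s\uparrow2/(1+\tau)$. \qed

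\begin{thebibliography}{99}

\bibitem{ABV} J. An, V. Beresnevich and S. Velani, \textit{Badly approximable points on planar curves and winning}, Adv. Math. \textbf{324} (2018), 148--202.

\bibitem{BPV} D. Badziahin, A. Pollington and S. Velani, \textit{On a problem in simultaneous Diophantine approximation: Schmidt's conjecture}, Ann. of Math. \textbf{174} (2011), 1837--1883.

\bibitem{Ber} V. Beresnevich, \textit{Badly approximable points on manifolds}, Invent. Math. \textbf{202} (2015), 1199--1240.

\bibitem{BNY} V. Beresnevich, E. Nesharim and L. Yang, \textit{Winning property of badly approximable points on curves}, Duke Math. J. \textbf{171} (2022), 2841--2880.

\bibitem{BK} J. Bourgain and A. Kontorovich, \textit{On Zaremba's conjecture}, Ann. of Math. \textbf{180} (2014), 137--196.

\bibitem{Dani} S. G. Dani, \textit{Divergent trajectories of flows on homogeneous spaces and Diophantine approximation}, J. Reine Angew. Math. \textbf{359} (1985), 55--89.

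\bibitem{DS} S. Datta and L. Shao, \textit{Hyperplane winning for bad in manifolds}, arXiv:2610.12037.

\bibitem{ET} M. Einsiedler and J. Tseng, \textit{Badly approximable systems of affine forms, fractals, and Schmidt games}, J. Reine Angew. Math. \textbf{660} (2011), 83--97.

\bibitem{HaS} D. Hatefi and D. Simmons, \textit{Hausdorff dimension of differences of badly approximable sets}, arXiv preprint, December 2024.

\bibitem{HuS} M. Hussain and D. Simmons, \textit{Well and badly approximable sets, and rapid winning}, arXiv:2608.25349.

\bibitem{Jar} V. Jarn\'ik, \textit{Zur metrischen Theorie der diophantischen Approximationen}, Prace Mat.-Fiz. \textbf{36} (1928--29), 91--106.

\bibitem{KM} D. Kleinbock and G. Margulis, \textit{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. \textbf{148} (1998), 339--360.

\bibitem{Lev} J. Levesley, \textit{A general inhomogeneous Jarn\'ik--Besicovitch theorem}, J. Number Theory \textbf{71} (1998), 65--80.

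\bibitem{Lub} A. Lubotzky, \textit{Discrete groups, expanding graphs and invariant measures}, Progr. Math. 125, Birkh\"auser, 1994.

\bibitem{MU} R. D. Mauldin and M. Urba\'nski, \textit{Dimensions and measures in infinite iterated function systems}, Proc. London Math. Soc. \textbf{73} (1996), 105--154.

\bibitem{MMS} N. Moshchevitin, B. Murphy and I. Shkredov, \textit{On Korobov bound concerning Zaremba's conjecture}, arXiv:2212.14646.

\bibitem{MS} N. Moshchevitin and I. Shkredov, \textit{On a modular form of Zaremba's conjecture}, arXiv:1911.07487.

\bibitem{PVZZ} A. Pollington, S. Velani, A. Zafeiropoulos and E. Zorin, \textit{Inhomogeneous Diophantine approximation on $M_0$-sets with restricted denominators}, arXiv:1906.01151.

\bibitem{Sch} W. M. Schmidt, \textit{On badly approximable numbers and certain games}, Trans. Amer. Math. Soc. \textbf{123} (1966), 178--199.

\bibitem{Sel} A. Selberg, \textit{On the estimation of Fourier coefficients of modular forms}, Proc. Sympos. Pure Math. \textbf{8} (1965), 1--15.

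\end{thebibliography}
\end{document}
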